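\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Erel}{E_{\mathrm{rel}}}

\title[A Short Proof of Weak-Strong Uniqueness]{A Short Proof of Weak-Strong Uniqueness for a Rigid Body in an Inviscid Compressible Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wiedemann proved weak-strong uniqueness for dissipative measure-valued solutions of the isentropic Euler equations coupled to a free rigid body in a bounded container. We give a short proof of their theorem. Instead of transforming one fluid domain onto the other, we glue the strong solution to a rigidly displaced copy of itself with a fixed cut-off function, and insert the result in the relative energy. The same cut-off leads to a direct construction of measure-valued solutions for every adiabatic exponent $\gamma>1$. For these solutions, uniqueness needs no condition on the normal derivative of the strong solution at the interface.
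\end{abstract}

\keywords{fluid-structure interaction, compressible Euler equations, dissipative measure-valued solution, weak-strong uniqueness, relative energy}
\maketitle

\section{Introduction}

\subsection{Mathematical description}

Let $\Omega,\B_0\subset\R^3$ be bounded $C^1$ domains with $\overline{\B_0}\subset\Omega$. A rigid body moves in $\Omega$, starting from $\B_0$. Its velocity $u_B(t,\cdot)$ belongs to the space of rigid fields
\[
\Rig:=\{x\mapsto\alpha+\beta\times x:\ \alpha,\beta\in\R^3\}.
\]
The flow $\eta_t$ of $u_B$ consists of rigid motions, and it determines the position and the density of the body:
\begin{equation}\label{eq:body}
\partial_t\eta_t=u_B\circ\eta_t,\qquad \eta_0=\id,\qquad
\B_t=\eta_t(\B_0),\qquad \rho_B(t,\cdot)=\rho_B^0\circ\eta_t^{-1}.
\end{equation}
The region $\F_t:=\Omega\setminus\overline{\B_t}$ is filled with a gas of density $\rho_F$, velocity $u_F$ and pressure $\rho_F^\gamma$, where $\gamma>1$. The gas obeys
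\begin{equation}\label{eq:euler}
\left\{
\begin{aligned}
&\partial_t\rho_F+\Div(\rho_Fu_F)=0&&\text{in }\F_t,\\
&\partial_t(\rho_Fu_F)+\Div(\rho_Fu_F\otimes u_F)+\nabla\rho_F^\gamma=0&&\text{in }\F_t,\\
&u_F\cdot n=0&&\text{on }\partial\Omega,\\
&(u_F-u_B)\cdot n=0&&\text{on }\partial\B_t,
\end{aligned}\right.
\end{equation}
where the unit normal $n$ points out of the fluid. The balances of linear and angular momentum of the body are equivalent to
\begin{equation}\label{eq:newton}
\int_{\B_t}\rho_B\big(\partial_tu_B+(u_B\cdot\nabla)u_B\big)\cdot\xi\dd x
=\int_{\partial\B_t}\rho_F^\gamma\,\xi\cdot n\dd S\qquad\text{for all }\xi\in\Rig;
\end{equation}
see the Appendix. We prescribe initial data of finite energy:
\begin{equation}\label{eq:data}
\begin{gathered}
0\le\rho_F^0\in L^\gamma(\F_0),\qquad \rho_F^0|u_F^0|^2\in L^1(\F_0),\\
\rho_B^0\in L^\infty(\B_0),\qquad \inf\rho_B^0>0,\qquad u_B^0\in\Rig.
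\end{gathered}
\end{equation}

We write $\F^T:=\bigcup_{0<t<T}\{t\}\times\F_t$, and define $\B^T$ likewise. A solution of \eqref{eq:body}--\eqref{eq:data} on $[0,T]$ is \emph{strong} if $\rho_F,u_F,\nabla\rho_F,\nabla u_F$ are continuous on $\overline{\F^T}$, $\inf\rho_F>0$, $u_B$ is $C^1$ in time, and the body does not touch $\partial\Omega$. By the equations, $\partial_t\rho_F$, $\partial_tu_F$ and $\partial_tu_B$ are then continuous up to the boundary as well.

A rigid motion $gx=Qx+b$, $Q\in SO(3)$, acts on scalar functions and on vector fields by
\[
g^*\psi:=\psi\circ g,\qquad g^*\phi:=Q^\top\phi\circ g,\qquad g_*:=(g^{-1})^*.
\]
For an affine map $A$ we set $\|A\|:=\sup_\Omega|A|$. All norms on the space of affine maps are equivalent, and the rigid motions that send $\B_0$ into $\Omega$ form a bounded set. Hence, whenever $\B_t\subset\Omega$,
\begin{equation}\label{eq:inertia}
\|A\|^2+|\nabla A|^2\le C\int_{\B_t}\rho_B|A|^2\dd x,
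\end{equation}
with $C$ depending only on $\Omega,\B_0,\rho_B^0$. Finally, let $\delta(x):=\operatorname{dist}(x,\R^3\setminus\Omega)$. For given $\sigma>0$, we denote by $\chi$ a smooth function with
\begin{equation}\label{eq:chi}
0\le\chi\le1,\qquad \chi=0\ \text{ on }\{\delta\le2\sigma\},\qquad \chi=1\ \text{ on }\{\delta\ge3\sigma\}.
\end{equation}

\subsection{Literature review and main results}

The relative energy method goes back to Dafermos \cite{Daf}. It gives weak-strong uniqueness for measure-valued solutions of the incompressible Euler equations \cite{BDS} and of compressible models \cite{GSW,FGSW}; see also \cite{FJN}. For a body in a viscous fluid with slip, weak solutions were constructed in \cite{GH} in the incompressible case, and in \cite{NRRS} in the compressible case with $\gamma>\frac32$. Measure-valued solutions for a body in an inviscid fluid were studied in \cite{CKNRT} for incompressible flow, and by Li and Wiedemann \cite{LW} for the present system.

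The obstacle to uniqueness is that two solutions occupy different domains. In the whole space it suffices to pass to the frame of the body, as in the recent work on singular limits \cite{BNR1,BNR2}. In a container, that frame moves the wall. The proofs in \cite{GS,CNM,KNP,CKNRT,LW} therefore build a diffeomorphism of $\Omega$ from the flows of truncated rigid fields, in the manner of \cite{IW}, and estimate the transformed equations.

We prove the following two results without such a map. Dissipative measure-valued solutions are defined in Definition~\ref{def:mvs}. As in \cite{LW}, one may impose the momentum balance only for test functions that satisfy an extra condition at the interface. We call the solutions in this larger class \emph{restricted}.

\begin{theorem}[Existence]\label{thm:existence}
Let $\gamma>1$ and assume \eqref{eq:data}. For some $T>0$, the problem \eqref{eq:body}--\eqref{eq:data} has a dissipative measure-valued solution on $[0,T]$, and its body velocity $u_B$ is continuous in time.
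\end{theorem}

\begin{theorem}[Weak-Strong Uniqueness]\label{thm:uniqueness}
Let $\gamma>1$. Let $(\rho_{F2},u_{F2},\rho_{B2},u_{B2},\B_{2,t})$ be a strong solution on $[0,T]$, and let $(\nu,\D,u_B)$ be a dissipative measure-valued solution on $[0,T]$ with the same initial data. Then $\B_t=\B_{2,t}$ and $\rho_B=\rho_{B2}$ for all $t$, and for almost every $t$,
\[
u_B=u_{B2},\qquad \D=0,\qquad
\nu=\delta_{(\rho_{F2},\sqrt{\rho_{F2}}\,u_{F2})}\quad\text{a.e.\ in }\F_t.
\]
The same conclusion holds for restricted solutions, provided that
\begin{equation}\label{eq:compat}
n\cdot\nabla(u_{F2}-u_{B2})\,n=0\qquad\text{on }\partial\B_{2,t}.
\end{equation}
\end{theorem}

The last assertion is the weak-strong uniqueness theorem \cite[Theorem~1.2]{LW}, and it is our main object.

\begin{remark}
Theorem~\ref{thm:existence} corresponds to \cite[Theorem~1.1]{LW}. It covers the full range $\gamma>1$, as anticipated in \cite[Remark~1.2]{LW}, and it removes the restriction on test functions. There are three further differences. We assume finite kinetic energy in place of the integrability of $u_F^0$ listed in \cite{LW}; this is also required by the viscous theory \cite{NRRS} used there. We do not show that our solution is a vanishing viscosity limit. Lastly, \cite[Definition~2.1]{LW} asks for an absolutely continuous body velocity, whereas the construction there provides a bounded one. We obtain continuity and do not claim absolute continuity. Theorem~\ref{thm:uniqueness} needs only boundedness.
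\end{remark}

The proof of Theorem~\ref{thm:uniqueness} rests on one observation. Let $w=(\rho_{F2},u_{F2})$, and let $g_t$ be the rigid motion that carries $\B_t$ to $\B_{2,t}$. Then $w$ has the correct boundary behavior at the wall, and $g_t^*w$ has the correct behavior at $\partial\B_t$. Since the Euler equations are invariant under rigid motions, the combination
\[
W=\chi\,g_t^*w+(1-\chi)\,w
\]
solves them up to an error of size $\|g_t-\id\|+\|\partial_tg_t\|$. As in \cite{GS}, the relative kinetic energy of the body controls the second of these quantities, and its time integral controls the first. What remains is the relative energy computation of \cite{GSW,FGSW}. No flow maps, estimates of their derivatives, or transformed equations are needed.

Section~2 contains the definition of solutions and the proof of Theorem~\ref{thm:existence}. There we use a Galerkin scheme with exactly transported density, a device familiar from inhomogeneous fluids \cite{AKM}. It replaces both the viscous existence theory and the boundary layer approximation of test functions in \cite{LW}. Section~3 proves Theorem~\ref{thm:uniqueness} and uses nothing from Section~2 except the definition.

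\section{Existence of Young Measure-Valued Solutions}

\subsection{Young measures and concentration defects}

For $\lambda=(\lambda_1,\lambda')\in[0,\infty)\times\R^3$, which stands for $(\rho_F,\sqrt{\rho_F}\,u_F)$, put
\[
E(\lambda):=\frac{|\lambda'|^2}{2}+\frac{\lambda_1^\gamma}{\gamma-1},\qquad
S(\lambda):=\lambda'\otimes\lambda'+\lambda_1^\gamma\,\mathbb I .
\]
A Young measure is a weakly measurable family $\nu=(\nu_{t,x})$ of probability measures on $[0,\infty)\times\R^3$. We write $\langle f\rangle:=\int f\dd\nu_{t,x}$. The following facts are standard; compare \cite[Lemma~2.1]{FGSW}.

\begin{lemma}\label{lem:young}
Let $\Lambda^N:(0,T)\times\Omega\to[0,\infty)\times\R^3$ be measurable, with $E(\Lambda^N)$ bounded in $L^\infty(0,T;L^1(\Omega))$. Along a subsequence, there are a Young measure $\nu$ and measures $\mu_t\ge0$ and $\nu^M_t$ on $\overline\Omega$ such that:
\begin{enumerate}[(a)]
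\item $f(\Lambda^N)\rightharpoonup\langle f\rangle$ in $L^1$ whenever $f$ is continuous and $f(\Lambda^N)$ is equi-integrable;
\item $E(\Lambda^N)\overset{*}{\rightharpoonup}\langle E\rangle+\mu$ and $S(\Lambda^N)\overset{*}{\rightharpoonup}\langle S\rangle+\nu^M$ in the dual of $L^1(0,T;C(\overline\Omega))$, and $|\nu_t^M|\le C\mu_t$ for a.e.\ $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the fundamental theorem on Young measures \cite{Ball}. For continuous $f\ge0$, apply it to $\min(f,k)$ and let $k\to\infty$. This shows that any weak-$*$ limit of $f(\Lambda^N)$ dominates $\langle f\rangle$. Define $\mu$ and $\nu^M$ by the limits in (b), and take $f=E$ and $f=CE\pm S_{ij}$.
\end{proof}

\subsection{Definition of dissipative measure-valued solutions}

A \emph{test function} is a scalar or vector function $\phi$ such that $\phi$ and $\nabla\phi$ are continuous on $\overline{\F^T}$ and $\partial_t\phi\in L^1(0,T;C(\overline{\F_t}))$. A pair $(\phi,\xi)\in C^1(\overline{\F_t};\R^3)\times\Rig$ is \emph{admissible} for $\B_t$ if
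\[
\phi\cdot n=0\ \text{ on }\partial\Omega,\qquad(\phi-\xi)\cdot n=0\ \text{ on }\partial\B_t .
\]
A \emph{test pair} consists of a test function $\phi$ and a field $\xi\in W^{1,1}(0,T;\Rig)$ that are admissible at every time.

\begin{definition}\label{def:mvs}
A triple $(\nu,\D,u_B)$ is a \emph{dissipative measure-valued solution} on $[0,T]$ if the following conditions hold. We write $\rho:=\langle\lambda_1\rangle$ and $m:=\langle\sqrt{\lambda_1}\lambda'\rangle$. The relations hold for a.e.\ $t$, and values at time $0$ are computed from the initial data.
\begin{enumerate}[(1)]
\item \textbf{Body.} $u_B\in L^\infty(0,T;\Rig)$, and $\eta_t$, $\B_t\subset\Omega$ and $\rho_B$ are given by \eqref{eq:body}.
\item \textbf{Fluid.} $\nu$ is a Young measure on $\F^T$, and $0\le\D\in L^\infty(0,T)$.
\item \textbf{Mass.} For every scalar test function $\psi$,
\begin{equation}\label{eq:mass}
\Big[\int_{\F_\tau}\rho\psi\dd x\Big]_0^t=\int_0^t\!\!\int_{\F_\tau}(\rho\,\partial_t\psi+m\cdot\nabla\psi)\dd x\dd\tau.
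\end{equation}
\item \textbf{Momentum.} There are matrix-valued measures $\nu_t^M$ on $\overline{\F_t}$, weakly measurable and integrable in $t$, and $0\le\zeta\in L^1(0,T)$, such that
\begin{equation}\label{eq:defect}
\Big|\int\nabla\phi:\mathrm d\nu_t^M\Big|\le\zeta(t)\D(t)\|\phi\|_{C^1(\overline{\F_t})}
\end{equation}
for all $\phi\in C^1(\overline{\F_t};\R^3)$, and such that for every test pair $(\phi,\xi)$,
\begin{equation}\label{eq:momentum}
\begin{aligned}
&\Big[\int_{\F_\tau}m\cdot\phi\dd x+\int_{\B_\tau}\rho_Bu_B\cdot\xi\dd x\Big]_0^t
=\int_0^t\!\!\int_{\F_\tau}\big(m\cdot\partial_t\phi+\langle S\rangle:\nabla\phi\big)\dd x\dd\tau\\
&\hspace{25mm}+\int_0^t\!\!\int\nabla\phi:\mathrm d\nu^M_\tau\dd\tau
+\int_0^t\!\!\int_{\B_\tau}\rho_Bu_B\cdot\partial_t\xi\dd x\dd\tau.
\end{aligned}
\end{equation}
\item \textbf{Energy.} If $E_0$ is the total energy of the initial data, then
\begin{equation}\label{eq:energy}
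E_{\mathrm{mvs}}(t):=\int_{\F_t}\langle E\rangle\dd x+\frac12\int_{\B_t}\rho_B|u_B|^2\dd x+\D(t)\le E_0.
\end{equation}
\end{enumerate}
For a \emph{restricted} solution, \eqref{eq:momentum} is required only when $n\cdot\nabla(\phi-\xi)\,n=0$ on $\partial\B_\tau$ for all $\tau$.
\end{definition}

\begin{remark}
The solutions of \cite{LW} are restricted solutions, extended to the body by $\nu=\delta_{(\rho_B,\sqrt{\rho_B}u_B)}$. Our test functions are those of \cite[Remark~2.3]{LW}, on which the uniqueness proof there relies, and we make them part of the definition. The Appendix matches the two descriptions of the body. A test function or test pair given only on $[0,t_*]$ may be used for a.e.\ $t<t_*$, after multiplication by a cut-off in time.
\end{remark}

\subsection{Construction of solutions}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose $\sigma>0$ with $\delta\ge5\sigma$ on $\B_0$, and take $\chi$ from \eqref{eq:chi}.

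\smallskip
\textbf{Step 1: Fields that move with the body.}
Let $C_0^1$ be the space of $C^1$ vector fields on $\R^3$ that vanish at infinity together with their gradients. Let $Z$ be the separable Banach space of all $z=(v,f,\theta)\in C_0^1\times C_0^1\times\Rig$ with
\begin{align*}
v&=0\ \text{ on }\{\delta\le\sigma\},&(v-\theta)\cdot n&=0\ \text{ on }\partial\B_0,\\
f&=0\ \text{ on }\{\delta\ge3\sigma\},&f\cdot n&=0\ \text{ on }\partial\Omega.
\end{align*}
For a rigid motion $\eta$, set
\[
z^\eta:=(\eta_*v+f,\ \eta_*\theta).
\]
Suppose that $\|\eta-\id\|\le\sigma$. Then $\eta_*v$ vanishes on $\partial\Omega$, and $f$ vanishes near $\eta(\overline{\B_0})\subset\{\delta\ge4\sigma\}$. So $z^\eta$ is admissible for $\eta(\B_0)$. Conversely, every admissible pair $(\phi,\xi)$ is of this form: take
\begin{equation}\label{eq:split}
v=\eta^*(\chi\phi),\qquad f=(1-\chi)\phi,\qquad\theta=\eta^*\xi,
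\end{equation}
and extend $v$ into $\B_0$ and $f$ outside $\Omega$ as $C^1$ fields.

If $\eta_t$ is the flow of a rigid field $u_B$, then
\begin{equation}\label{eq:lie}
\partial_t(\eta_*v)=(\eta_*v\cdot\nabla)u_B-(u_B\cdot\nabla)\eta_*v,
\end{equation}
and likewise for $\theta$. Thus $z^\eta$, in the $C^1$ norm, and $\partial_tz^\eta$, in the $C^0$ norm, depend continuously on $(z,\eta,u_B)$.

\smallskip
\textbf{Step 2: The Galerkin system.}
Let $z_k=(v_k,f_k,\theta_k)$, $k\ge1$, be dense in $Z$. Given $c\in C([0,T];\R^N)$, put
\[
(\phi_k,\xi_k):=z_k^{\eta_t},\qquad(u,u_B):=\sum_{k\le N}c_k(\phi_k,\xi_k).
\]
Here $\eta_t$ is the flow of $u_B$, that is, the solution of the linear equation $\partial_t\eta=(\nabla\eta)\sum_kc_k\theta_k$ with $\eta_0=\id$. Let $y_t$ be the flow of $u$ in $\R^3$, and let $J:=\det\nabla y$, so that $\partial_tJ=J(\Div u)\circ y$. For $\varepsilon>0$ we seek $c$ such that, for all $k\le N$,
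\begin{equation}\label{eq:galerkin}
\varepsilon c_k'+\int_{\F_0}\rho_F^0\,\partial_t^2y\cdot(\phi_k\circ y)+\int_{\B_0}\rho_B^0\,\partial_t^2\eta\cdot(\xi_k\circ\eta)
=\int_{\F_0}(\rho_F^0)^\gamma J^{1-\gamma}(\Div\phi_k)\circ y.
\end{equation}
Multiplying by $c_k$ and summing, we see that the energy
\begin{equation}\label{eq:EN}
E^N:=\frac\varepsilon2|c|^2+\int_{\F_0}\Big(\frac12\rho_F^0|\partial_ty|^2+\frac{(\rho_F^0)^\gamma J^{1-\gamma}}{\gamma-1}\Big)+\frac12\int_{\B_0}\rho_B^0|\partial_t\eta|^2
\end{equation}
is constant in time.

The pairs $(\chi u_B^0+\phi,u_B^0)$ with $\phi\in C_c^1(\F_0;\R^3)$ are admissible for $\B_0$. By Step~1 we can therefore choose $c(0)$ so that $(u,u_B)(0)\to(u_F^0,u_B^0)$ in $L^2(\rho_F^0\dd x)\times\Rig$ as $N\to\infty$. We then choose $\varepsilon=\varepsilon_N\to0$ with $\varepsilon|c(0)|^2\to0$. This gives $E^N\to E_0$.

Differentiating $\partial_ty=\sum_lc_l\,\phi_l\circ y$ and $\partial_t\eta=\sum_lc_l\,\xi_l\circ\eta$ puts \eqref{eq:galerkin} in the form
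\[
(\varepsilon\mathbb I+\Gamma[c])\,c'=b[c],
\]
where $\Gamma[c]\ge0$ is a Gram matrix. The maps $\Gamma$ and $b$ are continuous for the uniform norm and bounded on bounded sets, and their values at time $t$ depend only on $c|_{[0,t]}$. Take $L$ with $\varepsilon L^2>2E^N$, and let $\pi$ be the projection of $\R^N$ onto the closed ball of radius $L$. The continuous map
\[
c\longmapsto c(0)+\int_0^{\,\cdot}(\varepsilon\mathbb I+\Gamma[\pi c])^{-1}b[\pi c]\dd\tau,
\]
with $c(0)$ the value chosen above, has relatively compact range. By Schauder's theorem it has a fixed point. This fixed point solves \eqref{eq:galerkin} as long as $|c|\le L$, and then \eqref{eq:EN} gives $|c|<L$. Hence it solves \eqref{eq:galerkin} on all of $[0,T]$.

\smallskip
\textbf{Step 3: Compactness.}
We now display the index $N$. By \eqref{eq:EN}, and by \eqref{eq:inertia} on $\B_0$, we have $\|\partial_t\eta^N\|\le C$. Fix $T>0$, independent of $N$, such that $\|\eta_t^N-\id\|\le\sigma$ on $[0,T]$. Then $(u^N,u_B^N)$ is admissible. So $y_t^N$ preserves $\partial\Omega$ and $(\eta_t^N)^{-1}\circ y_t^N$ preserves $\partial\B_0$, because they are flows of fields tangent to these surfaces. Consequently $y_t^N(\F_0)=\F_t^N$.

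Define $\rho^N:=(\rho_F^0/J^N)\circ(y_t^N)^{-1}$ on $\F_t^N$ and $\rho^N:=0$ elsewhere. Put
\[
m^N:=\rho^Nu^N,\qquad\Lambda^N:=(\rho^N,\sqrt{\rho^N}u^N),\qquad
P_k^N:=\int_\Omega m^N\cdot\phi_k^N+\int_{\B_t^N}\rho_B^Nu_B^N\cdot\xi_k^N .
\]
Then $\partial_t\rho^N+\Div m^N=0$ in the sense of distributions on $(0,T)\times\R^3$. Since $\nabla\xi_k^N$ is skew-symmetric, \eqref{eq:galerkin} becomes
\begin{equation}\label{eq:eulerian}
\frac{\mathrm d}{\mathrm dt}(\varepsilon c_k^N+P_k^N)
=\int_\Omega\big(m^N\cdot\partial_t\phi_k^N+S(\Lambda^N):\nabla\phi_k^N\big)+\int_{\B_t^N}\rho_B^Nu_B^N\cdot\partial_t\xi_k^N.
\end{equation}

By \eqref{eq:EN}, the functions $\rho^N$, $m^N$, $E(\Lambda^N)$ and $u_B^N$ are bounded in $L^\gamma$, $L^{2\gamma/(\gamma+1)}$, $L^1$ and $\Rig$ respectively, uniformly in $t$. Also $\varepsilon|c^N|\le(2\varepsilon E^N)^{1/2}\to0$. The right side of \eqref{eq:eulerian} is thus bounded for each $k$. By the Arzel\`a--Ascoli theorem, along a subsequence, $\eta^N\to\eta$ and $P_k^N\to P_k$ uniformly for every $k$, and $\rho^N\to\rho$ in $C([0,T];L^\gamma_{\mathrm{weak}})$. Define $\B_t$ and $\rho_B$ from $\eta_t$ as in \eqref{eq:body}.

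Let $t_N\to t$, and let $(m,u_B)$ be a weak limit point of $(m^N,u_B^N)(t_N)$. Then $m=0$ in $\B_t$, and
\[
\int_{\F_t}m\cdot\phi+\int_{\B_t}\rho_Bu_B\cdot\xi=P_k(t)\qquad\text{for }(\phi,\xi)=z_k^{\eta_t}.
\]
By density and Step~1, this determines the left side for every admissible pair. The pairs $(\phi,0)$ with $\phi\in C_c^1(\F_t;\R^3)$ determine $m$, and the pairs $(\chi\xi,\xi)$ then determine $u_B$. So the limit point depends only on $t$. It follows that $m^N(t)\rightharpoonup m(t)$ for every $t$, and that $u_B^N$ converges uniformly to a continuous field $u_B$. The flow of $u_B$ is $\eta$.

\smallskip
\textbf{Step 4: Passage to the limit.}
Apply Lemma~\ref{lem:young} to $\Lambda^N$, and put $\D(t):=\mu_t(\overline\Omega)$. Part (a) gives $\rho=\langle\lambda_1\rangle$ and $m=\langle\sqrt{\lambda_1}\lambda'\rangle$. On each compact subset of $\B^T$, the functions $\Lambda^N$ vanish for large $N$. Hence $\langle E\rangle$, $\mu$ and $\nu^M$ vanish in $\B^T$. Part (b) now gives \eqref{eq:defect} with constant $\zeta$, and \eqref{eq:EN} gives \eqref{eq:energy}.

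By Steps~1 and~3, the fields $\phi_k^N$, $\nabla\phi_k^N$, $\partial_t\phi_k^N$, $\xi_k^N$ and $\partial_t\xi_k^N$ converge uniformly on $[0,T]\times\overline\Omega$. Integrating \eqref{eq:eulerian} and letting $N\to\infty$, we obtain \eqref{eq:momentum} for $z_k^\eta$ and all $t$. It extends by density to $z^\eta$ for every $z\in Z$. By the product rule it then extends to finite sums of terms $a(t)z^{\eta_t}$ with $a$ Lipschitz.

Now decompose an arbitrary test pair by \eqref{eq:split}. The components $v$ and $f$ are defined on the fixed sets $\overline{\F_0}$ and $\overline\Omega$, and they belong to $C([0,T];C^1)\cap W^{1,1}(0,T;C^0)$. Also $\theta\in W^{1,1}(0,T;\Rig)$. Their piecewise affine interpolants in time converge in these spaces, and they give finite sums of the kind just considered. In view of \eqref{eq:lie}, the identity \eqref{eq:momentum} passes to the limit.

Finally, the continuity equation passes to the limit, so \eqref{eq:mass} holds for continuous $\psi$ that are $C^1$ on finitely many time slabs covering $[0,T]\times\R^3$. The same decomposition and interpolation extend it to every scalar test function.
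\end{proof}

\section{Weak-Strong Uniqueness}

Consider the two solutions in Theorem~\ref{thm:uniqueness}. Objects that belong to the strong solution carry the index $2$. Choose $\sigma>0$ with $\delta\ge5\sigma$ on $\B_{2,t}$ for all $t\in[0,T]$, and take $\chi$ from \eqref{eq:chi}. Constants $C$ do not depend on $t$.

\subsection{Gluing two copies of the strong solution}

Let $g_t:=\eta_{2,t}\circ\eta_t^{-1}$, and let $Q_t$ be its linear part. This rigid motion is Lipschitz in $t$, maps $\B_t$ onto $\B_{2,t}$, and satisfies $g_0=\id$ and $\rho_B=g_t^*\rho_{B2}$. Set
\[
\xi:=g_t^*u_{B2},\qquad d(t):=\|g_t-\id\|,\qquad
e(t):=\Big(\int_{\B_t}\rho_B|\xi-u_B|^2\dd x\Big)^{1/2}.
\]
Differentiating $g_t\circ\eta_t=\eta_{2,t}$ gives $\partial_tg_t=Q_t(\xi-u_B)$. Hence, by \eqref{eq:inertia},
\begin{equation}\label{eq:de}
\|\partial_tg_t\|+|Q_t'|\le Ce(t),\qquad d(t)^2\le C\int_0^te^2\dd\tau.
\end{equation}

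Let $[0,t_*]\subset[0,T]$ be the largest initial interval on which $d\le\sigma$. Since $d$ is continuous and $d(0)=0$, we have $t_*>0$. On this interval we define
\[
w:=(\rho_{F2},u_{F2}),\qquad \tilde w:=(g_t^*\rho_{F2},\,g_t^*u_{F2}),\qquad
W=(R,U):=\chi\tilde w+(1-\chi)w.
\]
With $h(R):=\frac{\gamma}{\gamma-1}R^{\gamma-1}$, the Euler operator is
\[
\mathcal L(R,U):=\big(\partial_tR+\Div(RU),\ \partial_tU+(U\cdot\nabla)U+\nabla h(R)\big).
\]
It has the form $\mathcal LW=\partial_tW+\sum_jA_j(W)\partial_jW$, with matrices $A_j$ that are smooth for $R>0$. The strong solution satisfies $\mathcal Lw=0$.

\begin{lemma}\label{lem:glue}
On $[0,t_*]$, the function $W$ is a well-defined test function with bounded first derivatives, and $\inf\rho_{F2}\le R\le\sup\rho_{F2}$. The pair $(U,\xi)$ is a test pair, and $n\cdot\nabla(U-\xi)\,n=0$ on $\partial\B_t$ if \eqref{eq:compat} holds. Moreover, for a.e.\ $t\le t_*$,
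\begin{equation}\label{eq:residual}
|\mathcal LW|\le C(d+e)\quad\text{in }\F_t,
\end{equation}
and, with $D_t:=\partial_t+u_B\cdot\nabla$,
\begin{equation}\label{eq:bodyres}
K(t):=\int_{\B_t}\rho_BD_t\xi\cdot(\xi-u_B)\dd x-\int_{\partial\B_t}R^\gamma(\xi-u_B)\cdot n\dd S\le Ce^2.
\end{equation}
\end{lemma}

\begin{proof}
The motion $g_t$ moves each point of $\overline\Omega$ by at most $\sigma$. Therefore $\B_t\subset\{\delta\ge4\sigma\}$. If $x\in\overline{\F_t}$ and $\delta(x)\ge2\sigma$, then $g_tx\in\overline{\F_{2,t}}$, so $\tilde w(t,x)$ is defined. If $x\in\overline\Omega$ and $\delta(x)\le3\sigma$, then $x\in\overline{\F_{2,t}}$, so $w(t,x)$ is defined. Thus $W$ is well defined, and it has the stated regularity and bounds.

Near $\partial\Omega$ we have $U=u_{F2}$. Near $\partial\B_t$ we have $U-\xi=g_t^*(u_{F2}-u_{B2})$, and the normals are related by $n=g_t^*n_2$. The boundary conditions and \eqref{eq:compat} therefore carry over to $(U,\xi)$.

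The operator $\mathcal L$ commutes with every time-independent rigid motion. So $\mathcal L\tilde w$ consists only of the terms in which $\partial_t$ falls on $g_t$ or $Q_t$, and \eqref{eq:de} gives $|\mathcal L\tilde w|\le Ce$. By the product rule,
\begin{align*}
\mathcal LW=\chi\,\mathcal L\tilde w+\sum_j\Big[&\chi\big(A_j(W)-A_j(\tilde w)\big)\partial_j\tilde w
+(1-\chi)\big(A_j(W)-A_j(w)\big)\partial_jw\\
&+(\partial_j\chi)A_j(W)(\tilde w-w)\Big].
\end{align*}
The sum vanishes outside the layer $\{2\sigma\le\delta\le3\sigma\}$, and inside the layer it is bounded by $C|\tilde w-w|$. For $x$ in the layer, the segment from $x$ to $g_tx$ lies in $\{\sigma\le\delta\le4\sigma\}\subset\F_{2,t}$. Hence
\[
|\tilde w-w|\le C\big(|g_tx-x|+|Q_t-\mathbb I|\big)\le Cd,
\]
which proves \eqref{eq:residual}.

For the body, differentiate the identity $\xi\circ\eta_t=Q_t^\top\partial_t\eta_{2,t}$ in time. This gives
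\[
D_t\xi=g_t^*\big(\partial_tu_{B2}+(u_{B2}\cdot\nabla)u_{B2}\big)+(Q_t')^\top u_{B2}\circ g_t .
\]
Apply \eqref{eq:newton} to the strong solution and the rigid field $(g_t)_*(\xi-u_B)$, and pull the integrals back by $g_t$. Since $R=g_t^*\rho_{F2}$ on $\partial\B_t$, the contribution of the first term of $D_t\xi$ to $K$ cancels the surface integral. The second term is bounded by $Ce$, so it contributes at most $Ce^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniqueness} (Relative energy)}

For $t\le t_*$, put
\[
q:=\lambda'-\sqrt{\lambda_1}\,U,\qquad
\Pi:=\frac{\lambda_1^\gamma-R^\gamma-\gamma R^{\gamma-1}(\lambda_1-R)}{\gamma-1}\ge0,
\]
and define
\[
\Erel(t):=\int_{\F_t}\Big\langle\frac{|q|^2}2+\Pi\Big\rangle\dd x+\frac{e(t)^2}2+\D(t).
\]

\smallskip
\textbf{Step 1: The relative energy inequality.}
With $\psi:=\frac12|U|^2-h(R)$, expanding the squares gives
\[
\Erel=E_{\mathrm{mvs}}-\Big(\int_{\F_t}m\cdot U+\int_{\B_t}\rho_Bu_B\cdot\xi\Big)+\int_{\F_t}\rho\psi
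+\int_{\F_t}R^\gamma+\frac12\int_{\B_t}\rho_B|\xi|^2 .
\]
The right side vanishes when evaluated on the initial data, because $g_0=\id$. We bound $E_{\mathrm{mvs}}$ by \eqref{eq:energy}. For the next two terms we use \eqref{eq:momentum} with $(U,\xi)$ and \eqref{eq:mass} with $\psi$. Lemma~\ref{lem:glue} allows this in both cases of the theorem. For the last two terms, the transport theorem and the admissibility of $(U,\xi)$ give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_{\F_t}R^\gamma&=\int_{\F_t}\big(\partial_tR^\gamma+\Div(R^\gamma U)\big)-\int_{\partial\B_t}R^\gamma(\xi-u_B)\cdot n,\\
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_{\B_t}\rho_B|\xi|^2&=\int_{\B_t}\rho_B\,\xi\cdot D_t\xi.
\end{align*}
Since $\nabla\xi$ is skew-symmetric, $u_B\cdot\partial_t\xi=u_B\cdot D_t\xi$. The integrals over the body and its boundary therefore add up to $K$. For a.e.\ $t<t_*$ we obtain
\begin{equation}\label{eq:rei}
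\Erel(t)\le\int_0^t\Big(\int_{\F_\tau}\langle I\rangle\dd x-\int\nabla U:\mathrm d\nu_\tau^M+K\Big)\dd\tau,
\end{equation}
where
\[
I:=\lambda_1\partial_t\psi+\sqrt{\lambda_1}\lambda'\cdot(\nabla\psi-\partial_tU)-S(\lambda):\nabla U+\partial_tR^\gamma+\Div(R^\gamma U).
\]

\smallskip
\textbf{Step 2: The remainder.}
Write $\mathcal LW=(H,G)$. The terms of $I$ that do not involve $h$ or a pressure sum to
\[
-q\cdot\big(\sqrt{\lambda_1}\,\partial_tU+(\lambda'\cdot\nabla)U\big)
=-\sqrt{\lambda_1}\,q\cdot\big(\partial_tU+(U\cdot\nabla)U\big)-q\otimes q:\nabla U.
\]
Because $(R^\gamma)'=Rh'(R)$, the other terms sum to
\[
-\sqrt{\lambda_1}\,q\cdot\nabla h(R)+(R-\lambda_1)(\partial_t+U\cdot\nabla)h(R)+(R^\gamma-\lambda_1^\gamma)\Div U.
\]
Inserting $(\partial_t+U\cdot\nabla)R=H-R\Div U$ and adding, we find
\begin{equation}\label{eq:I}
I=-q\otimes q:\nabla U-(\gamma-1)\Pi\Div U-\sqrt{\lambda_1}\,q\cdot G+h'(R)(R-\lambda_1)H.
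\end{equation}

As $R$ stays in a compact subset of $(0,\infty)$, we have
\[
(\lambda_1-R)^2\le C(1+\lambda_1)\Pi\qquad\text{for all }\lambda_1\ge0.
\]
Indeed, the quotient $(\lambda_1-R)^2/((1+\lambda_1)\Pi)$ extends continuously across $\lambda_1=R$, and it tends to zero as $\lambda_1\to\infty$, uniformly in $R$. Hence \eqref{eq:I}, \eqref{eq:residual} and Young's inequality give
\[
|I|\le C(|q|^2+\Pi)+C(1+\lambda_1)(d+e)^2.
\]
The mass $\int_{\F_t}\langle\lambda_1\rangle\dd x$ is constant by \eqref{eq:mass}, and $e^2\le2\Erel$. Therefore
\begin{equation}\label{eq:Ibound}
\int_{\F_t}\langle I\rangle\dd x\le C(\Erel+d^2).
\end{equation}

\smallskip
\textbf{Step 3: Conclusion.}
Insert \eqref{eq:Ibound}, \eqref{eq:defect} and \eqref{eq:bodyres} into \eqref{eq:rei}, and add the second inequality in \eqref{eq:de}. For a.e.\ $t<t_*$ this yields
\[
\Erel(t)+d(t)^2\le C\int_0^t(1+\zeta)(\Erel+d^2)\dd\tau.
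\]
The function $\Erel+d^2$ is essentially bounded and $\zeta\in L^1$, so Gronwall's lemma shows that it vanishes a.e.\ on $[0,t_*]$. By continuity $d(t_*)=0$, and the maximality of $t_*$ forces $t_*=T$.

Thus $g_t=\id$ for all $t$. It follows that $\B_t=\B_{2,t}$, $\rho_B=\rho_{B2}$, $\xi=u_{B2}$ and $W=w$. Finally, $\Erel=0$ gives $u_B=u_{B2}$, $\D=0$ and $\langle\Pi\rangle=\langle|q|^2\rangle=0$ almost everywhere. Since $\Pi$ vanishes only at $\lambda_1=R$, the measure $\nu$ is the Dirac mass at $(\rho_{F2},\sqrt{\rho_{F2}}\,u_{F2})$. \qed

\appendix
\section{Equivalent forms of the equations for the body}

Let $M$ be the mass of the body, $X$ its center of mass and $\mathcal J$ its inertia tensor. Write $u_B=V+\omega\times(x-X)$ and $a:=\partial_tu_B+(u_B\cdot\nabla)u_B$. Differentiating the linear and angular momenta along the flow $\eta_t$ gives
\[
MV'=\int_{\B_t}\rho_B\,a\dd x,\qquad(\mathcal J\omega)'=\int_{\B_t}\rho_B\,(x-X)\times a\dd x.
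\]
The choices $\xi=\alpha$ and $\xi=\beta\times(x-X)$, which span $\Rig$, show that \eqref{eq:newton} is equivalent to
\[
MV'=\int_{\partial\B_t}\rho_F^\gamma\,n\dd S,\qquad(\mathcal J\omega)'=\int_{\partial\B_t}(x-X)\times\rho_F^\gamma\,n\dd S.
\]
These are the equations of \cite{LW}. The introduction of that paper announces the opposite orientation of $n$. The orientation used here is the one under which the energy is conserved and the weak formulation of \cite{LW} holds.

In \cite[Definition~2.1]{LW}, the indicator of $\B_t$, and $\rho_B$ extended by zero, are required to solve the continuity equation with velocity $u_B$ in the weak sense. By mollification one may test with $\psi\circ\eta_t^{-1}$ for smooth $\psi$. This gives
\[
\int_{\B_t}\psi\circ\eta_t^{-1}\dd x=\int_{\B_0}\psi\dd x,\qquad
\int_{\B_t}\rho_B\,\psi\circ\eta_t^{-1}\dd x=\int_{\B_0}\rho_B^0\,\psi\dd x,
\]
which are the last two identities in \eqref{eq:body}. The converse follows from the chain rule.

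\end{document}
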